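\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\eg}{\mathfrak{e}}
\newcommand{\sog}{\mathfrak{so}}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\spg}{\mathfrak{sp}}
\newcommand{\glg}{\mathfrak{gl}}
\newcommand{\isog}{\mathfrak{iso}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
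\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[De Sitter vacua of maximal supergravity]{On de Sitter vacua in the variety of maximal gauged supergravities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the scalar potential $V$ of maximal supergravity in dimension $4\le D\le 7$, for an arbitrary
gauging. We prove that $|\nabla V|\ge 2V/\sqrt{D-2}$ on the whole scalar manifold unless the complexified gauge
algebra contains $\sog(5,\CC)$, and we give a normal form for the exceptions. We then show that no gauging in
six dimensions has a de Sitter vacuum, that in five dimensions only real forms of $\sog(6,\CC)$ can have one,
and that in four dimensions only real forms of $\sog(8,\CC)$ and finitely many non-semisimple theories can. No
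residual symmetry and no higher-dimensional origin is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The gauged maximal supergravities in dimension $D$ are parameterized by an algebraic variety. Its points, called
\emph{gaugings}, are the solutions $\Theta$ of a system of quadratic equations in a representation of the
duality group (see \cite{dWST4,dWST5,BSS,SW}). For $D=4,5,6,7$ these groups are $E_{7(7)}$, $E_{6(6)}$,
$\mathrm{Spin}(5,5)$, $\SL(5,\RR)$, and the representations have dimension $912$, $351$, $144$, $15+40$. A
gauging determines a gauge algebra and a function $V$, the scalar potential, on the symmetric space of the
duality group. A \emph{de Sitter vacuum} is a critical point of $V$, stable or not, at which $V>0$.

Which gaugings have a de Sitter vacuum? Very few are known to have one: those with gauge group $\SO(4,4)$ or
$\SO(5,3)$ in four dimensions \cite{HW,DI2}, and $\SO(3,3)$ or $\SO^*(6)$ in five \cite{GRW,DIP}. All the known
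vacua are unstable, and whether a stable one exists is an old question (see \cite{KLPS,BLR,DI2}). One obstacle
is that the gaugings themselves have been classified only for $D\ge 8$ (see \cite{DFMR,HS}). In lower
dimensions, the classification results fix a family of gaugings and a set of scalars \cite{DI1,KN}, or
prescribe a symmetry of the vacuum \cite{BDGRV,DIP}. The closest to ours is \cite{DIP}, where five-dimensional
vacua with $\mathrm{U}(2)$ symmetry are searched for across all gaugings. The no-go theorem of \cite{MN} needs a
compact internal space, and the analysis of \cite{BLR}, which does apply to every gauging in four dimensions,
constrains stability rather than existence.

A quantitative form of the question comes from the de Sitter conjecture of \cite{OOSV}. T. Rudelius
\cite{R1,R2} singled out the inequality
\begin{equation}\label{bound}
|\nabla V|\ge \frac{2}{\sqrt{D-2}}\,V
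\end{equation}
(in reduced Planck units), and conjectured that it holds in the asymptotic regions of field space of any theory
of quantum gravity. We prove that in maximal supergravity it holds everywhere, outside one explicit family. This
family consists of \emph{dyonic} gaugings \cite{DI1,DIT}, which are given by two symmetric $8\times 8$ matrices
$(\theta,\xi)$ such that $\theta\xi$ is scalar.

\begin{theorem}\label{main1}
Let $\Theta$ be a gauging in dimension $4\le D\le 7$. Then {\rm (\ref{bound})} holds at every point of the
scalar manifold, unless the reduction of $\Theta$ to four dimensions is $E_7(\CC)$-conjugate to a dyonic gauging
$(\theta,\xi)$ with $\rank\theta\ge 5$. In particular, {\rm (\ref{bound})} holds whenever the complexified
gauge algebra does not contain $\sog(5,\CC)$.
\end{theorem}

In each dimension the constant is optimal and exceptions do occur (Example \ref{sharp}). A closer study of the
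exceptions gives the main result of the paper.

\begin{theorem}\label{main2}
Let $\Theta$ be a gauging in dimension $4\le D\le 7$ which has a de Sitter vacuum. Then $D=4$ or $D=5$. If
$D=5$, the gauge algebra is a real form of $\sog(6,\CC)$. If $D=4$, one of the following holds up to the action
of $E_{7(7)}$:
\begin{itemize}
\item[(a)] The gauge algebra is a real form of $\sog(8,\CC)$, and $\Theta$ is $E_7(\CC)$-conjugate to a dyonic
gauging $(aI,bI)$.
\item[(b)] $\Theta$ is dyonic with $\rank\theta=7$, $\rank\xi=1$ and gauge algebra $\isog(p,7-p)$.
\item[(c)] $\Theta$ is dyonic with $\rank\theta=5$, $\rank\xi=3$ and gauge algebra
$(\sog(p,5-p)\oplus\sog(3))\ltimes\RR^{15}$, where $p=3$ or $4$.
\end{itemize}
\end{theorem}

This settles the existence problem in dimensions six and seven. In view of \cite{GRW,DIP}, it also shows that
$\sog(6,\CC)$ is exactly the complexified gauge algebra that occurs in dimension five. Up to duality and the
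coupling constant, (b) and (c) comprise finitely many theories. We do not decide whether these have de Sitter
vacua. Nor do we decide whether a stable de Sitter vacuum exists; that question is reduced to the theories in
the theorem.

The proofs use the stratification of the null-cone (Section \ref{git}), which attaches to an unstable gauging an
element $\beta$ of $\eg_{7(7)}$. They can be outlined as follows.
\begin{itemize}
\item If the eigenvalues of $\beta$ on the vector fields of the theory are at least $-1$, then the derivative of
$V$ along $\beta$ gives (\ref{bound}) (Section \ref{pot}).
\item Otherwise, the quadratic equations force $\beta$ into a short list (Section \ref{strata}).
\item For each $\beta$ in the list, and for semistable gaugings, the complexified gauge algebra contains a
particular copy of $\sog(5,\CC)$, and this makes $\Theta$ dyonic (Section \ref{closed}).
\end{itemize}
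Both theorems are deduced in Section \ref{vacua}. The use of $\beta$ as a test direction for a field equation is
due to J. Lauret \cite{L2}, in the case of Einstein solvmanifolds. For Lie brackets, the analogue of the
eigenvalue condition always holds \cite{L1}. For gaugings it can fail, and most of our work goes into finding
out when.

\section{Optimal elements for the null-cone}\label{git}

Let $G$ be the group of real points of a split, simply connected, semisimple group $G_\CC$. Fix a Cartan
decomposition $\ggo=\kg\oplus\pg$, with maximal compact subgroup $K$, a Cartan subalgebra $\ag\subset\pg$, and a
positive multiple $(\cdot,\cdot)$ of the Killing form. We identify $\ag^*$ with $\ag$.

Let $E$ be a real representation of $G$, and let $\beta$ be conjugate to an element of $\ag$. We write
$E_w(\beta)$ for the $w$-eigenspace of $\beta$, $E_{\ge w}(\beta)$ for the sum of the eigenspaces with eigenvalue
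at least $w$, and $x_w$ for the component in $E_w(\beta)$ of a vector $x$. The same notation is used in $E_\CC$.
A vector is \emph{unstable} for a complex reductive group if $0$ lies in the closure of its orbit, and
\emph{semistable} otherwise.

Let $x\ne0$ be unstable for $G_\CC$. A $G_\CC$-conjugate $\beta$ of a rational element of $\ag$ is
\emph{admissible} for $x$ if $x\in E_{\ge 1}(\beta)$. It is \emph{optimal} if moreover
$|\beta|^2=(\beta,\beta)$ is as small as possible. Let $L(\beta)$ be the connected reductive subgroup of $G_\CC$
whose Lie algebra is the orthogonal complement of $\beta$ in its centralizer.

\begin{theorem}\cite{Km,Krw,Ns}\label{kempf}
Let $0\ne x\in E$ be unstable.
\begin{itemize}
\item[(i)] There is an optimal element for $x$ which is $G$-conjugate to an element of $\ag$.
\item[(ii)] If $\beta$ is optimal, then the stabilizer of $x$ in $\ggo$ is contained in $\ggo_{\ge0}(\beta)$.
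\item[(iii)] An admissible $\beta$ is optimal if and only if $x_1$ is semistable for $L(\beta)$.
\end{itemize}
\end{theorem}

Let $\beta\in\ag$ be optimal for $x$. By (iii), it is also optimal for $x_1$. Semistability of $x_1$ for the
maximal torus of $L(\beta)$ says that
\begin{equation}\label{hull}
\beta/|\beta|^2 \ \text{ lies in the convex hull of the weights occurring in } x_1 .
\end{equation}
Differentiating a homogeneous $L(\beta)$-invariant of positive degree which does not vanish at $x_1$, we also get
\begin{equation}\label{perp}
(A,\beta)=0 \qquad\text{whenever } [A,\beta]=0 \text{ and } A.x_1=0 .
\end{equation}
For semistable vectors we will use Matsushima's criterion and the slice theorem, in the following form.

\begin{theorem}\cite{Ln}\label{luna}
Let $x$ be semistable for a complex reductive group $L$. The closure of $L.x$ contains a closed orbit
$L.y\ne\{0\}$, the stabilizer $L_y$ is reductive, and there are points $x'\in L.x$ arbitrarily close to $y$ with
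$L_{x'}\subset L_y$.
\end{theorem}

\section{The scalar potential of a gauging}\label{pot}

From now on $\ggo=\eg_{7(7)}$, and $R$ is its symplectic representation of dimension $56$. We take
$(A,B)=\frac1{12}\tr_R AB$, so that roots have squared length $2$. Fix a $K$-invariant inner product on $R$ for
which $\pg$ acts symmetrically, and put $|A|^2=(A,A^t)$ on $\ggo$.

The weights of $R$ have multiplicity one and squared length $\frac32$. Two of them which are not proportional
have inner product $\pm\half$, and they are called \emph{adjacent} if it is $+\half$. For a weight $\nu$ of $R$,
we denote by $v_\nu$ a unit vector of weight $-\nu$.

Let $W\subset\Hom(R,\ggo)$ be the irreducible submodule of dimension $912$, with the norm
$|\Theta|^2=\sum_\nu|\Theta(v_\nu)|^2$. The following definition is that of \cite{dWST4}, with the potential
written as in \cite[(3.14)]{DI1}. As there, the scaling symmetry of the field equations is not gauged.

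\begin{definition}
A \emph{gauging} in dimension four is an element $\Theta\in W$ such that $\Theta(v).\Theta=0$ for all $v\in R$.
Its \emph{gauge algebra} is $\hg=\Theta(R)$, and its \emph{potential} is the function on $K\backslash G$ given by
$$
V(Kg)=\Phi(g.\Theta),\qquad \Phi(\Theta)=|\Theta|^2+7\sum_\nu\big(\Theta(v_\nu),\Theta(v_\nu)\big).
$$
\end{definition}

Complex gaugings are defined by the same equations in $W_\CC$. The gauge algebra is an ideal of the stabilizer of
$\Theta$. The quadratic equations are equivalent to $\Ker\Theta$ being coisotropic \cite{dWST4}, and so
$\dim\hg\le 28$.

We give $K\backslash G$ the invariant metric induced by $(\cdot,\cdot)|_\pg$. This is the field space metric in
reduced Planck units, since the Lagrangian is
$\half\mathcal{R}+\frac1{96}\tr(\partial M\,\partial M^{-1})-V+\dots$ with $M=g^tg$. The potential of $\Theta$
near $Kg$ is isometrically identified with that of $g.\Theta$ near the origin. Note also that
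\begin{equation}\label{scaling}
A.\Theta=c\,\Theta,\quad A\in\ggo,\quad c\ne0\qquad\Longrightarrow\qquad V=0\ \text{ at every critical point},
\end{equation}
because then $V(Kge^{sA})=e^{2cs}V(Kg)$.

\subsection*{Weights and dyonic gaugings}
Under $\slg(8,\RR)\subset\ggo$ we have $\ggo=\slg(8,\RR)\oplus\Lambda^4\RR^8$ and
$R=\Lambda^2\RR^8\oplus\Lambda^2(\RR^8)^*$. The weights $e_1,\dots,e_8$ of $\RR^8$ satisfy $\sum e_i=0$ and
$(e_i,e_j)=\delta_{ij}-\frac18$. The weights of $R$ are the $\pm(e_i+e_j)$, $i\ne j$. These are also weights of
$W$, called \emph{short}, and have multiplicity six there. The other weights of $W$, called \emph{long}, form
one orbit of the Weyl group and have multiplicity one. They are $\pm2e_i$ and $\pm(e_i+e_j+e_k-e_l)$, with
distinct indices.

The module $W$ contains $S^2\RR^8\oplus S^2(\RR^8)^*$. If elements of $R$ are written as pairs of skew-symmetric
matrices $a\in\Lambda^2(\RR^8)^*$, $b\in\Lambda^2\RR^8$, then a pair $\Theta=(\theta,\xi)$ of symmetric matrices
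is the map $\Theta(a,b)=\theta a+b\xi\in\slg(8,\RR)$. It is a gauging if and only if $\theta\xi$ is a scalar
matrix \cite{DI1}, and it is then called \emph{dyonic}. When $\theta\xi=0$, the gauge algebra is the semidirect
product of $\sog(\theta)\oplus\sog(\xi)$ with a nilpotent ideal, where $\sog(\theta)$ is the orthogonal algebra
of the nondegenerate part of $\theta$. We abbreviate $(\theta,0)$ to $\theta$. If $\theta$ has eigenvalues
$x_i$, then
\begin{equation}\label{Q}
\Phi(\theta)=7Q(\theta),\qquad Q(\theta)=\sum_i x_i^2-2\sum_{i<j}x_ix_j,
\end{equation}
and likewise $\Phi(0,\xi)=7Q(\xi)$.

\begin{lemma}\label{weights}
Let $\mu,\nu$ be weights of $R$.
\begin{itemize}
\item[(i)] The eigenvalues of $\nu$ on $W$ are $\pm\half,\pm\frac32$. The map $\Theta\mapsto\Theta(v_\nu)$ is an
isomorphism from $W_{3/2}(\nu)$ onto the semisimple part $\eg_{6(6)}$ of the centralizer of $\nu$, and
$|\Theta|^2=7|\Theta(v_\nu)|^2$ on $W_{3/2}(\nu)$.
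\item[(ii)] If $\Theta\ne0$ has long weight $\lambda$, then $\Theta(v_\nu)\ne0$ if and only if
$(\lambda,\nu)=\frac32$.
\item[(iii)] If $\Theta\ne0$ has short weight $\mu$, then $t=\Theta(v_\mu)$ is a nonzero element of
$\ag\cap\mu^\perp$. For $\nu$ adjacent to $\mu$, we have $\Theta(v_\nu)=0$ if and only if $(t,\nu)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix unit $\theta=E_{11}$ has weight $2e_1$. It sends $v_{e_1+e_j}$ to $\pm E_{1j}$ for $j=2,\dots,8$ and
kills the other $v_\nu$. This proves (ii).

Under $\eg_{6(6)}$, the eigenspaces of $\nu$ on $W$ are $78$, $351+27$ and their duals. Thus $W_{3/2}(\nu)$ is
the adjoint module. The map in (i) is equivariant and nonzero, so it is an isomorphism and multiplies norms by a
constant, which is read off from $E_{11}$.

The first claim in (iii) follows from (i). Restriction of elements of $W_{3/2}(\mu)$ to $R_{-1/2}(\mu)$ gives an
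equivariant map $78\otimes27\to\ggo_1(\mu)\cong27$, which is nonzero by (ii). It is therefore a nonzero multiple
of the action, and $t.v_\nu=-(t,\nu)v_\nu$.
\end{proof}

\subsection*{Higher dimensions}
For $r\le3$, the Weyl group is transitive on $r$-tuples of pairwise adjacent weights. Fix
$$
\mu_1=-e_7-e_8,\qquad \mu_2=-e_6-e_8,\qquad \mu_3=-e_6-e_7 .
$$
The centralizer of $\mu_1,\dots,\mu_r$ is the sum of their span and a simple algebra $\ggo^{(r)}$, which is
$\eg_{7(7)}$, $\eg_{6(6)}$, $\sog(5,5)$, $\slg(5,\RR)$ for $r=0,1,2,3$. Let $G^{(r)}$ be the corresponding
group, and set
\begin{align*}
R^{(r)}&=\{v\in R:\ \mu_i.v=-\half v \text{ for } i\le r\},\\
W^{(r)}&=\{\Theta\in W:\ \mu_i.\Theta=\half\Theta \text{ and } \Theta(v_{\mu_i})=0 \text{ for } i\le r\}.
\end{align*}
For $r=1,2,3$, the $\ggo^{(r)}$-module $R^{(r)}$ has dimension $27$, $16$, $10$. Counting weights with Lemma
\ref{weights} shows that $W^{(r)}$ is the module $351$, $144$, $15+40$, and that restriction embeds it in
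$\Hom(R^{(r)},\ggo^{(r)})$.

We use the standard description of reduction on an $r$-torus. A gauging in dimension $D=4+r$ reduces to a
four-dimensional gauging $\Theta\in W^{(r)}$. Its $D$-dimensional gauge algebra is $\hg_0=\Theta(R^{(r)})$. Its
scalar manifold is the $G^{(r)}$-orbit of the origin, with the induced metric, and its potential $V_D$ is the
restriction of $V$, up to a positive constant which we ignore. The four-dimensional gauge algebra is
\begin{equation}\label{reduction}
\hg=\hg_0\ltimes\hg_+,\qquad \hg_+\subset\ggo_{>0}(\beta_r),\qquad \beta_r=\tfrac2r(\mu_1+\dots+\mu_r),
\end{equation}
because $\Theta(v_\nu)$ has eigenvalue $\half-(\nu,\mu_i)\ge0$ under $\mu_i$ when $\nu\ne\mu_i$. We note that
$\beta_r$ acts as the identity on $W^{(r)}$, and that $|\beta_r|^2=2+\frac4r$.

\subsection*{The gradient bound}
\begin{definition}
A gauging $\Theta$ is \emph{steep} if $\Theta\in W_{\ge1}(\beta)$ for some $\beta$ which is $G$-conjugate to an
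element of $\ag$ and has all its eigenvalues on $R$ in $[-1,1]$.
\end{definition}

\begin{proposition}\label{steep}
If $\Theta\in W^{(r)}$ is a steep gauging, then {\rm (\ref{bound})} holds for its potential in dimension
$D=4+r$.
\end{proposition}

\begin{proof}
We first prove the bound in dimension four. We may assume that $\beta\in\ag$. The parabolic subgroup $P$ with
Lie algebra $\ggo_{\ge0}(\beta)$ preserves $W_{\ge1}(\beta)$, and $G=KP$, so it is enough to work at the origin.
If $(\beta,\nu)<1$, then $\Theta(v_\nu)\in\ggo_{>0}(\beta)$ is isotropic. Hence
$$
\Phi(e^{s\beta}.\Theta)=\sum_{w\ge1}e^{2ws}|\Theta_w|^2
+7e^{2s}\sum_{(\beta,\nu)=1}\big(\Theta(v_\nu),\Theta(v_\nu)\big).
$$
Differentiating at $s=0$ gives $|\beta|\,|\nabla V|\ge2V$. Since $E_7$ has no primitive invariant of degree four,
evaluation on a root shows that $\tr_RA^4=\frac1{24}(\tr_RA^2)^2$ on $\ggo$. We have
$\tr_R\beta^4\le\tr_R\beta^2$, so $\tr_R\beta^2\le24$, that is, $|\beta|^2\le2$. Thus $|\nabla V|\ge\sqrt2\,V$.

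Now let $r\ge1$; we again work at the origin. The differential of $V$ is
$$
dV(A)=2\langle A.\Theta,\Theta\rangle-14\sum_\nu\big(\Theta(A.v_\nu),\Theta(v_\nu)\big),\qquad A\in\ggo .
$$
It vanishes on every root vector $A\notin\ggo^{(r)}$. Indeed, $A$ changes the eigenvalue of some $\mu_i$, and
$(\hg_+,\hg)=0$ by (\ref{reduction}). If $A$ is in the span of the $\mu_i$, then
$A.\Theta=|\beta_r|^{-2}(A,\beta_r)\Theta$. Therefore
\begin{equation}\label{grad}
|\nabla V|^2=|\nabla V_D|^2+\frac{4V^2}{|\beta_r|^2}=|\nabla V_D|^2+\frac{2r}{r+2}V^2 ,
\end{equation}
in agreement with \cite[Section 5]{R1}. Where $V>0$ we obtain $|\nabla V_D|^2\ge\frac4{r+2}V^2$, as required.
\end{proof}

\section{Optimal elements in the variety of gaugings}\label{strata}

Let $\Theta\ne0$ be an unstable gauging with optimal element $\beta\in\ag$. Its component
$\Theta_1=\lim_{s\to-\infty}e^{-s}e^{s\beta}.\Theta$ is again a gauging. Let $S$ be the set of weights occurring
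in $\Theta_1$, and let
$$
N=\{\nu:\ \nu\text{ is a weight of $R$ and }(\beta,\nu)>1\}.
$$
If $N$ is empty, then $\Theta$ is steep, since $R$ is self-dual.

The quadratic equations enter through Theorem \ref{kempf}, (ii). The element $\Theta(v_\nu)$ stabilizes
$\Theta$, and its component of $\beta$-weight $1-(\beta,\nu)$ is $\Theta_1(v_\nu)$. Hence
\begin{equation}\label{key}
\Theta_1(v_\nu)=0\qquad\text{for all }\nu\in N.
\end{equation}
The same is then true of each weight component of $\Theta_1$. By Lemma \ref{weights}, (i), and (\ref{hull}),
\begin{equation}\label{ineq}
(\lambda,\nu)\le\half\qquad\text{and}\qquad 2(\beta,\nu)\le|\beta|^2,\qquad \lambda\in S,\ \nu\in N .
\end{equation}

\begin{proposition}\label{list}
If $N\neq\emptyset$, then one of the following holds up to the Weyl group.
\begin{itemize}
\item[(i)] $\beta$ equals $\beta_*=-4e_8$, and $\Theta_1=\theta$ is a nondegenerate element of $S^2\RR^7$.
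\item[(ii)] $\beta=\frac2r(\nu_1+\dots+\nu_r)$, where $1\le r\le6$ and the $\nu_i$ are pairwise adjacent weights
of $R$. Moreover, $\nu_i.\Theta_1=\half\Theta_1$ and $\Theta_1(v_{\nu_i})=0$ for all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin by determining $\beta$.

\smallskip
\noindent{\it Case 1: there is a long weight $\lambda$ with $(\beta,\lambda)=1$ and $(\lambda,\nu)\le\half$ for
all $\nu\in N$.} We may take $\lambda=2e_1$. Put $\gamma_i=\half-(\beta,e_i)$. Then $\gamma_1=0$, and
$\gamma_j\ge0$ because $e_1+e_j\notin N$. Order the indices so that $0=\gamma_1\le\dots\le\gamma_8$. We have
$$
\sum\gamma_i=4,\qquad\beta=-\sum\gamma_ie_i,\qquad|\beta|^2=\sum\gamma_i^2-2,\qquad
(\beta,e_i+e_j)=1-\gamma_i-\gamma_j .
$$
As $N$ is not empty, it contains $-e_7-e_8$. Thus $\gamma_7+\gamma_8>2$, and (\ref{ineq}) gives
$2(\gamma_7+\gamma_8)\le\sum\gamma_i^2$.

Suppose that $\gamma_8\le2$. Then
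$$
\sum\gamma_i^2\le\gamma_8^2+\gamma_7(4-\gamma_8)=2(\gamma_7+\gamma_8)-(2-\gamma_8)(\gamma_8-\gamma_7)
\le2(\gamma_7+\gamma_8),
$$
so equality holds throughout. Hence $\gamma_i\in\{0,\gamma_7\}$ for $i\le7$, and either $\gamma_8=2$ or
$\gamma_8=\gamma_7$. If $\gamma_8=2$, then $r\le6$ of the remaining $\gamma_i$ equal $\frac2r$, and $\beta$ is
as in (ii) with the corresponding weights $-e_i-e_8$. Otherwise the nonzero $\gamma_i$ have a common value in
$(1,2)$. This value must be $\frac43$, and $\beta=\beta_3$.

Suppose that $\gamma_8>2$. Then the seven weights $-e_i-e_8$ lie in $N$, and their sum is $\frac32\beta_*$. By
(\ref{ineq}), the inner product of $\beta_*$ with any element of $S$ is at most $\frac73$. It is an odd integer,
so it is at most $1$. Now (\ref{hull}) gives
$$
4\gamma_8-2=(\beta,\beta_*)\le|\beta|^2=\sum\gamma_i^2-2\le4\gamma_8-2 .
$$
So every nonzero $\gamma_i$ equals $\gamma_8$. It follows that $\gamma_8=4$ and $\beta=\beta_*$.

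\smallskip
\noindent{\it Case 2: there is no such long weight.} By (\ref{ineq}), all the weights in $S$ are short and
$|\beta|^2>2$. They cannot be pairwise adjacent, for then (\ref{hull}) would give $|\beta|^{-2}\ge\half$. So there
are $\mu,\mu'\in S$ with $(\mu,\mu')=-\half$, and $\delta=\mu+\mu'$ is a root.

The roots orthogonal to $\delta$ are the $\pm\varepsilon_i\pm\varepsilon_j$, for an orthonormal basis
$\varepsilon_1,\dots,\varepsilon_6$ of $\delta^\perp$. The weights of $R$ are the
$\pm\half\delta\pm\varepsilon_i$ and those of one half-spin representation. We arrange that
$\{\mu,\mu'\}=\{\half\delta\pm\varepsilon_6\}$, so that
$$
\beta=\delta+b_1\varepsilon_1+\dots+b_5\varepsilon_5 .
$$
After permutations and sign changes, $b_1\ge\dots\ge b_5\ge0$ and
$\sigma=\half(\varepsilon_1+\dots+\varepsilon_6)$ is a weight of $R$. Interchanging $\mu$ and $\mu'$ if necessary,
$\mu=\half\delta+\varepsilon_6$. Since $|\beta|^2=2+\sum b_i^2>2$, we have $b_1>0$ and
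$\half\delta+\varepsilon_1\in N$. By (\ref{ineq}),
$$
2b_1\le\sum b_i^2\le b_1\sum b_i .
$$
If $\sum b_i=2$, then all the nonzero $b_i$ are equal, and $\beta$ is as in (ii) with
$\nu_i=\half\delta+\varepsilon_i$.

We show that $\sum b_i>2$ is impossible. Let $t=\tau\delta+\sum t_i\varepsilon_i\ne0$ be the $\ag$-component of
$\Theta_1(v_\mu)$. By Lemma \ref{weights}, (iii), and (\ref{key}), $t$ is orthogonal to $\mu$ and to every element
of $N$ adjacent to $\mu$. Thus $t_i=-\tau$ if $i=6$ or $b_i>0$. Applying (\ref{perp}) to $\Theta_1(v_\mu)$ gives
$0=(t,\beta)=\tau(2-\sum b_i)$. So $\tau=0$, and $t$ is supported on $J=\{j\le5:b_j=0\}$.

The weights $\sigma$ and $\sigma-\varepsilon_j-\varepsilon_k$, for distinct $j,k\in J$, lie in $N$ and are
adjacent to $\mu$. Hence $\sum_Jt_j=0$ and $t_j+t_k=0$. As $t\ne0$, this forces $J=\{j,k\}$, and $t$ is a
multiple of the root $\alpha=\varepsilon_j-\varepsilon_k$. Now $\lambda=\mu+\alpha$ is a long weight with
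$(\beta,\lambda)=1$. If $\nu\in N$ had $(\lambda,\nu)=\frac32$, then $\nu$ would be adjacent to $\mu$ with
$(\alpha,\nu)=1$, whereas $(t,\nu)=0$. So $\lambda$ is as in Case 1, a contradiction.

\smallskip
It remains to describe $\Theta_1$. In (ii), each $\nu_i$ lies in $N$. For $\lambda\in S$ we have
$(\lambda,\nu_i)\le\half$ and $\frac2r\sum(\lambda,\nu_i)=1$, so $(\lambda,\nu_i)=\half$ for all $i$. The last
assertion is (\ref{key}).

In (i), the weights of $W_1(\beta_*)$ are $2e_i$, $e_i+e_j$ and $e_i+e_j+e_k-e_l$, with indices at most $7$. The
last ones have inner product $\frac32$ with $-e_l-e_8\in N$, so they do not occur in $\Theta_1$. The weight
$e_i+e_j$ is adjacent to five elements of $N$. By Lemma \ref{weights}, (iii), the equations (\ref{key}) leave
only one line in its weight space, which must be the line contained in $S^2\RR^7$. So $\Theta_1\in S^2\RR^7$,
and it is nondegenerate because it is semistable for $L(\beta_*)=\SL(7,\CC)$.
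\end{proof}

\section{Gaugings and closed orbits}\label{closed}

In part (ii) of Proposition \ref{list}, $\Theta_1$ is a semistable gauging of a higher-dimensional theory. We now
determine these, together with the semistable gaugings in dimension four. Until Theorem \ref{structure} we work
over $\CC$, and drop it from the notation.

The Levi subalgebras of type $A_4$ in $\eg_7$ are all conjugate. We call a subalgebra \emph{standard} if it is
the $\sog(5)\subset\slg(5)$ of such a Levi subalgebra. For the $\slg(5)\subset\slg(8)$ acting on the first five
coordinates, the decomposition $\ggo=\slg(8)\oplus\Lambda^4\CC^8$ shows that $\sog(5)$ and $\slg(5)$ have the
same centralizer, a copy of $\glg(3)$ in $\slg(8)$.

\begin{lemma}\label{so5}
Let $\theta_5\in S^2\CC^5$ be nondegenerate. If the gauge algebra of $\Theta$ contains $\sog(\theta_5)$, then
$\Theta=(\theta,\xi)$ is dyonic, and $\theta$ or $\xi$ has rank at least five.
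\end{lemma}

\begin{proof}
An irreducible $\slg(5)$-module has $\sog(5)$-invariants only if its highest weight is even, and they then form
a line. From the list of weights of $W$ we get
$$
\Theta=(a\theta_5,\,b\theta_5^{-1})+\Theta',
$$
where $\Theta'$ is $\slg(5)$-invariant and involves only the weights $\pm2e_i$, $\pm(e_i+e_j)$ with $i,j\ge6$. If
$a=b=0$, then $\hg$ is an $\slg(5)$-submodule of $\ggo$ and so contains $\slg(5)$. This is impossible, as the
adjoint module of $\slg(5)$ does not occur in $R$.

Let $\mu=\pm(e_i+e_j)$ with $i,j\ge6$. Since $\slg(5)$ fixes $v_\mu$, the element $\Theta(v_\mu)$ lies in the
centralizer $\glg(3)$. It annihilates $\Theta$, hence also $(a\theta_5,b\theta_5^{-1})\ne0$, so it lies in
$\slg(3)$. Its $\ag$-component is orthogonal to $\mu$ and is therefore a multiple of $e_i-e_j$. By Lemma
\ref{weights}, (i), the component of $\Theta$ of weight $\mu$ belongs to $S^2\CC^8\oplus S^2(\CC^8)^*$. So do the
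components of weights $\pm2e_i$, and the lemma follows.
\end{proof}

\begin{lemma}\label{killing}
Let $\Theta\in W^{(r)}$ be a gauging, where $r\le2$, and let $\hg_0=\Theta(R^{(r)})$. If $A\in\ggo^{(r)}$
annihilates $\Theta$ and $B\in\hg_0$, then
$$
\tr_{\hg_0}(\ad A\,\ad B)=c_r\,(A,B),\qquad (c_0,c_1,c_2)=(6,4,3).
$$
\end{lemma}

\begin{proof}
The trace of the map $w\mapsto A\,\Theta(w)\,v$ on $R^{(r)}$, and the number $(A,\Theta(v))$, are invariant
trilinear forms in $(\Theta,A,v)\in W^{(r)}\times\ggo^{(r)}\times R^{(r)}$. For $r=0,1,2$, the module
$\Hom(R^{(r)},\ggo^{(r)})$ decomposes as
$$
56+912+6480,\qquad 27+351+1728,\qquad 16+144+560 .
$$
So the first form is $-c_r$ times the second, for some constant $c_r$.

Under the hypotheses of the lemma, write $B=\Theta(v)$. The map above is $\Theta$ followed by $C\mapsto ACv$.
Composing in the other order gives the endomorphism $C\mapsto\Theta(ACv)=[A,[C,B]]$ of $\hg_0$, which proves the
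formula. The constants are computed from a gauging $\theta$ of rank $k=8,6,5$, for which $\hg_0=\sog(k)$ has
Killing form $(k-2)(\cdot,\cdot)$.
\end{proof}

\begin{proposition}\label{semistable}
Let $\Theta\in W^{(r)}$ be a gauging which is semistable for $G^{(r)}$, where $r\le2$. Then either $r=0$ and
$\hg_0\cong\sog(8)$, or $r=1$ and $\hg_0\cong\sog(6)$. In both cases $\hg_0$ contains a standard $\sog(5)$.
\end{proposition}

\begin{proof}
Assume first that the orbit of $\Theta$ is closed. Its stabilizer is reductive, so $(\cdot,\cdot)$ is
nondegenerate on the Lie algebra of the stabilizer, and the ideal $\hg_0\neq0$ is reductive. By Lemma
\ref{killing}, the center of $\hg_0$ is orthogonal to the stabilizer. Hence $\hg_0$ is semisimple.

Let $\sg$ be a simple ideal of $\hg_0$, with dual Coxeter number $h^\vee$. The \emph{index} of an invariant form
on $\sg$ is its ratio to the form for which the coroot of a long root has squared length $2$. The index of a
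module is that of its trace form. The adjoint module has index $2h^\vee$, and $(\cdot,\cdot)$ has a positive
integer index $j$. Lemma \ref{killing} says that
$$
2h^\vee=c_r\,j .
$$
The adjoint module of $\sg$ occurs in $R^{(r)}$. This excludes $j=1$, since in that case the coroot of a long root
of $\sg$ would be a root of $\ggo$, with eigenvalues $0,\pm1$ on $R$. So $j\ge2$.

\smallskip
\noindent{\it The case $r=2$.} Here $3$ divides $h^\vee$ and $\dim\sg\le16$, so $\sg$ is $\slg(3)$ or $\sog(5)$,
and $j=2$. The vector module $\CC^{10}$ of $\sog(10)$ then has index $4$. For $\slg(3)$, the nontrivial part of a
self-dual module of dimension $10$ is $3+3^*$ or $8$, of index $2$ or $6$. For $\sog(5)$, the modules $4$, $5$,
$10$ have index $1$, $2$, $6$. Hence $\sg=\sog(5)$ and $\CC^{10}=5+5$. Thus $\sg$ preserves two complementary
isotropic subspaces, so it lies in a $\glg(5)$ and is standard.

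Under $\slg(5)$, the module $W^{(2)}$ is $5+5+10+15+24+40+45$, up to duals of the summands. Its $\sg$-invariants
form a line, contained in the $15$. The central element of $\glg(5)$ with eigenvalues $\pm1$ on $\CC^{10}$ has
eigenvalues in $\half+\mathbb{Z}$ on $W^{(2)}$, so it scales $\Theta$ nontrivially. This contradicts
semistability.

\smallskip
\noindent{\it The case $r=1$.} Here $h^\vee=2j$ and $\dim\sg\le27$, so $j=2$ and $\sg$ is $\slg(4)$, $\spg(6)$ or
$\ggo_2$. The module $R^{(1)}$ has index $6j=12$. A complement to the adjoint module therefore has index $4$, and
its dimension is $12$, $6$ or $13$, respectively. The only nontrivial irreducible modules that fit are
$\CC^6$ for $\spg(6)$, of index $1$; $\CC^7$ for $\ggo_2$, of index $2$; and those of dimension $4$, $6$, $10$ for
$\slg(4)$, of index $1$, $2$, $6$. So $\hg_0=\sg\cong\sog(6)$ and $R^{(1)}=15+6+6$.

Let $v\ne0$ be a vector in one of the summands $6$ which is fixed by $\sog(5)$. The cone of highest weight
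vectors in $R^{(1)}$ is the zero set of the quadratic covariant $27\to27^*$. This covariant vanishes on the
summand, because $S^2(6)=1+20$. So $v$ is a highest weight vector, and $\sog(5)$ is conjugate into the Levi
factor $\sog(10)$ of its stabilizer. As $j=2$, it is standard by the argument given for $r=2$.

\smallskip
\noindent{\it The case $r=0$.} Here $h^\vee=3j\ge6$ and $\dim\hg_0\le28$, so $\hg_0=\sg\cong\sog(8)$. The kernel
of $\Theta$ is Lagrangian, and hence $R=28+28$. Let $\delta\in\sog(8)$ be the semisimple element with eigenvalues
$1,-1,0,\dots,0$ on $\CC^8$. On $R$ it has the eigenvalues $\pm1$, each with multiplicity $12$, and $0$. So it is
integral with $|\delta|^2=2$, that is, it is a root of $\ggo$. The space $R_1(\delta)$ is the vector module of the
$\sog(12)$ centralizing $\delta$, and it equals $6+6$ under the $\sog(6)\subset\sog(8)$ centralizing $\delta$.
Under $\sog(5)\subset\sog(6)$ it is $5+5+1+1$, so this $\sog(5)$ is standard.

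\smallskip
Finally, let $\Theta$ be any semistable gauging, and let $\Theta^0$ have closed orbit and lie in the closure of
the orbit of $\Theta$. By the above, $r\le1$, and the stabilizer of $\Theta^0$ is $\sg\oplus\zg$, where
$\sg=\Theta^0(R^{(r)})$ and $\dim\zg\le\dim\glg(3)<\dim\sg$. By Theorem \ref{luna}, we may assume that $\Theta$
is close to $\Theta^0$ and that $\hg_0\subset\sg\oplus\zg$. Then $\hg_0$ projects onto $\sg$. Every homomorphism
$\sg\to\zg$ is zero, so $\sg\subset\hg_0$ by Levi's theorem. Now $\Theta$ is $\sg$-equivariant and $R^{(r)}$ has
no trivial summand, so $\hg_0=\sg$.
\end{proof}

The module $W^{(3)}$ is reducible, and we treat it directly. Let $U=\CC^5$. An element of $W^{(3)}$ is a pair
consisting of $\theta\in S^2U$ and of a tensor $Z\in\Lambda^2U^*\otimes U^*$ with zero alternation. If
$f_1,\dots,f_5$ is the standard basis of $U^*$, then $f_i\wedge f_j\otimes f_k$ has weight
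$e_1+\dots+e_5-e_i-e_j-e_k$. For $u\in U$, let $Z_u\in\Lambda^2U^*$ be the contraction of $u$ with the last factor
of $Z$. We view $\theta$ as a map $U^*\to U$ and identify $\Lambda^4U^*$ with $U$. By \cite[(2.10), (2.11)]{SW}, a
gauging satisfies
\begin{equation}\label{seven}
Z\in\Lambda^2U^*\otimes\Ker\theta,\qquad Z_u\wedge Z_u=c\,\theta(\iota_uZ_u)\quad\text{for all }u\in U,
\end{equation}
where $c\ne0$ depends only on normalizations.

\begin{lemma}\label{dim7}
Let $\Theta\in W^{(3)}$ be a gauging. Then either $Z=0$ and $\theta$ is nondegenerate, or $\Theta$ has an
admissible element $H$ with $|H|^2\le2$.
\end{lemma}

\begin{proof}
Let $p=\rank\theta$. If $p=5$, then $Z=0$ by (\ref{seven}). Otherwise we may assume that $F=\Ker\theta$ is spanned
by $f_{p+1},\dots,f_5$. Since $Z$ has zero alternation,
$$
Z_u=Z'_u+\sum_{i\le p}f_i\wedge w_i(u),\qquad Z'\in\Lambda^2F\otimes F,\quad w_i\in S^2F .
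$$
For $p\le2$ we need the second equation in (\ref{seven}).

If $p=2$, its component in $f_1\wedge f_2\wedge\Lambda^2F$ gives $w_1(u)\wedge w_2(u)=0$. So the quadratic forms
$w_1,w_2$ have everywhere dependent differentials, and hence are linearly dependent. After a change of $f_1,f_2$
we have $w_1=0$.

If $p=1$, it gives $Z'_u\wedge w_1(u)=0$, and $Z'_u\wedge Z'_u\neq0$ whenever $w_1(u,u)\ne0$. For such a $u$ the
form $Z'_u$ is nondegenerate on a space of dimension four, which forces $w_1(u)=0$. Hence $w_1=0$.

If $p=0$, the $Z_u$ form a linear space of decomposable $2$-forms. In a suitable basis, such a space lies in
$f_5\wedge U^*$ or in $\Lambda^2F'$, where $F'=\langle f_3,f_4,f_5\rangle$. In the second case
$Z\in\Lambda^2F'\otimes F'$, because its alternation is zero.

Now let $H=\diag(h_1,\dots,h_5,-\frac h3,-\frac h3,-\frac h3)$, where $h=\sum h_i$. Its eigenvalues are $h_i+h_j$
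on the components of $\theta$ and $h-h_i-h_j-h_k$ on those of $Z$. Also $|H|^2=\sum h_i^2+\frac13h^2$. The
following choices are admissible:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\text{case}&(h_1,\dots,h_5)&|H|^2\\ \hline
p=4,\ \text{ or }\ p=0\text{ and }Z_u\in f_5\wedge U^*&(\half,\half,\half,\half,-\half)&2\\
p=3&(\half,\half,\half,0,0)&3/2\\
p=2&(1,\half,0,0,0)&2\\
p=1&(1,0,0,0,0)&4/3\\
p=0\text{ and }Z_u\in\Lambda^2F'&(\half,\half,0,0,0)&5/6
\end{array}
$$
This covers all the cases.
\end{proof}

We return to real gaugings and collect the results.

\begin{theorem}\label{structure}
Let $\Theta\in W$ be a gauging which is not steep. Then one of the following holds up to the action of $G$.
\begin{itemize}
\item[(i)] $\Theta$ is semistable, and $\hg$ is a real form of $\sog(8,\CC)$.
\item[(ii)] $\beta_*$ is optimal, $|\beta_*|^2=14$, and $\Theta=(\theta,\xi)$ with $\theta\in S^2\RR^7$
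nondegenerate and $\theta\xi=0$.
\item[(iii)] $\beta_1$ is optimal, $|\beta_1|^2=6$, and $\Theta_1\in W^{(1)}$ is a five-dimensional gauging whose
gauge algebra is a real form of $\sog(6,\CC)$.
\item[(iv)] $\beta_3$ is optimal, $|\beta_3|^2=\frac{10}3$, and $\Theta=(\theta,\xi)$ with $\theta\in S^2\RR^5$
nondegenerate and $\theta\xi=0$.
\end{itemize}
In all cases, $\Theta$ is $G_\CC$-conjugate to a dyonic gauging with $\rank\theta\ge5$.
\end{theorem}

\begin{proof}
If $\Theta$ is semistable, then (i) holds by Proposition \ref{semistable}. Otherwise, Proposition \ref{list}
applies to an optimal $\beta$. Consider its case (ii). By Theorem \ref{kempf}, (iii), and Proposition
\ref{semistable}, the value $r=2$ does not occur, and $r=1$ gives (iii).

If $r\ge3$, we may assume that $\nu_i=\mu_i$ for $i\le3$, so that $\Theta_1\in W^{(3)}$. Since $\beta$ is optimal
for $\Theta_1$ and $|\beta|^2=2+\frac4r>2$, Lemma \ref{dim7} shows that $\Theta_1=\theta\in S^2\RR^5$ is
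nondegenerate. Its determinant is a nonzero $L(\beta_3)$-invariant, so $\beta_3$ is also optimal for $\Theta_1$.
Thus $r=3$.

In each unstable case, the projection of $\hg\subset\ggo_{\ge0}(\beta)$ to $\ggo_0(\beta)$ contains
$\Theta_1(R_{-1}(\beta))$. This is a simple algebra $\sg$, namely $\sog(\theta)$ or a real form of $\sog(6,\CC)$.
By the Levi--Malcev theorem, we may assume that $\sg\subset\hg$ after acting by $\exp\ggo_{>0}(\beta)$, which does
not change $\Theta_1$.

If $\beta$ is $\beta_*$ or $\beta_3$, we diagonalize $\theta$ and apply Lemma \ref{so5}. It gives
$\Theta=(\theta',\xi)$. The largest eigenvalue of $\beta$ on $S^2\RR^8$ is $1$, so $\theta'=\theta$. The scalar
matrix $\theta\xi$ is singular and hence zero. This proves (ii) and (iv).

In all four cases $\hg_\CC$ contains a standard $\sog(5)$. The last assertion follows from Lemma \ref{so5}, since
the element $-1$ of the Weyl group interchanges the roles of $\theta$ and $\xi$.
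\end{proof}

\section{De Sitter vacua}\label{vacua}

\begin{proof}[Proof of Theorem \ref{main1}]
The first assertion follows from Proposition \ref{steep} and Theorem \ref{structure}. If $\Theta$ is not steep,
then $\hg_\CC$ contains $\sog(5,\CC)$. By (\ref{reduction}), so does the complexified $D$-dimensional gauge
algebra.
\end{proof}

Some gaugings which are not steep still have no de Sitter vacuum.

\begin{proposition}\label{six}
In case {\rm (iii)} of Theorem \ref{structure}, the four-dimensional potential satisfies
$|\nabla V|\ge\sqrt{2/3}\;V$ everywhere.
\end{proposition}

\begin{proof}
As in Proposition \ref{steep}, it is enough to work at the origin, with $\Theta\in W_{\ge1}(\beta_1)$ and
$\hg\subset\ggo_{\ge0}(\beta_1)$. Since $\beta_1=2\mu_1$, we have $\Theta=\Theta_1+\Theta_3$ and $N=\{\mu_1\}$.
By (\ref{key}), $X=\Theta(v_{\mu_1})$ equals $\Theta_3(v_{\mu_1})$. Lemma \ref{weights}, (i), now gives
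$$
\Phi(e^{s\beta_1}.\Theta)=e^{2s}\,\Phi(\Theta_1)+7e^{6s}\big(|X|^2+(X,X)\big).
$$
The last bracket equals $\half|X+X^t|^2\ge0$. Hence $|\beta_1|\,|\nabla V|\ge2V$, and $|\beta_1|^2=6$.
\end{proof}

\begin{proposition}\label{five}
In case {\rm (iv)} of Theorem \ref{structure}, a four-dimensional de Sitter vacuum can exist only if $\xi$ is
definite of rank three and $\theta$ is indefinite.
\end{proposition}

\begin{proof}
Here $\xi$ is supported on the last three coordinates. Moving a given point to the origin, we may replace $\Theta$
by $u.(\theta,\xi)$, where $u\in\exp\ggo_{>0}(\beta_3)$, the signatures of $\theta$ and $\xi$ are unchanged, and
$\theta=\diag(x_1,\dots,x_5)$. If $A$ is the component of $\log u$ in $\ggo_{2/3}(\beta_3)$, then
$$
\Theta=\theta+\Theta_{5/3}+\Theta_{7/3}+\Theta_3,\qquad \Theta_{5/3}=(0,\xi)+A.\theta .
$$
Write $A=A_1+A_2+A_3$ with $[\mu_i,A_j]=\delta_{ij}A_j$. Then $A_i.\theta\in W_{3/2}(\mu_i)$, and
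$$
X_i:=(A.\theta)(v_{\mu_i})=(A_i.\theta)(v_{\mu_i})=-\theta(A_i.v_{\mu_i})\in\sog(\theta).
$$
The value of $(0,\xi)$ at $v_{\mu_i}$ lies in $\slg(3,\RR)$, which is orthogonal to $\slg(5,\RR)$. So Lemma
\ref{weights}, (i), gives $|\Theta_{5/3}|^2=|(0,\xi)|^2+7\sum|X_i|^2$. The number
$(\Theta(v_\nu),\Theta(v_\nu))$ depends only on the component of $\Theta(v_\nu)$ in $\ggo_0(\beta_3)$. Therefore
\begin{equation}\label{fivethree}
\Phi(\Theta)=7Q(\theta)+7Q(\xi)+\tfrac72\sum_i|X_i+X_i^t|^2+|\Theta_{7/3}|^2+|\Theta_3|^2 .
\end{equation}
To exclude a de Sitter vacuum at the origin, it suffices to find $H\in\ag$ such that
$e^{-2s}\Phi(e^{sH}.\Theta)$ has nonnegative derivative at $s=0$.

Suppose that $\xi$ is not definite of rank three. Up to a common sign, its eigenvalues satisfy
$y_1,y_2\ge0\ge y_3$, so
$$
Q(\xi)=(y_1-y_2)^2+y_3^2-2y_3(y_1+y_2)\ge0 .
$$
We take $H=\beta_3$. It multiplies the first term of (\ref{fivethree}) by $e^{2s}$, and the other terms, which are
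nonnegative, by higher powers of $e^s$.

Suppose that $\theta$ is definite, and let $|x_1|$ be the least of the $|x_j|$. We take
$$
H=\half\diag(-1,1,1,1,1,-1,-1,-1)
$$
and examine the terms of (\ref{fivethree}), multiplied by $e^{-2s}$.
\begin{itemize}
\item $Q(\theta)$ becomes $Q(\diag(e^{-2s}x_1,x_2,\dots,x_5))$, with derivative
$4x_1(x_2+\dots+x_5-x_1)>0$.
\item $Q(\xi)$ is constant.
\item Since $(H,\mu_i)=1$, the element $X_i$ is replaced by $\Ad(e^{sH})X_i$. Write $X_i=\theta a$ with $a$
skew-symmetric. The only entries of $X_i+X_i^t$ which change are the $(x_1e^{-s}-x_ke^s)a_{1k}$, and their
squares have derivative $2(x_k^2-x_1^2)a_{1k}^2\ge0$.
\item The weights occurring in $\Theta_{7/3}$ and $\Theta_3$ are $e_i+e_j+e_k-e_l$ and $e_i-e_6-e_7-e_8$, with
$i,j,k\le5<l$. On all of them $H$ is at least $1$.
\end{itemize}
The total derivative is therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
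By Proposition \ref{steep}, $\Theta$ is not steep, so Theorem \ref{structure} applies.

Let $D=4$. In case (i), $\Theta$ is $G_\CC$-conjugate to a dyonic gauging with gauge algebra $\sog(8,\CC)$. Then
$\theta$ or $\xi$ is invertible, and we get (a). In case (ii) we have $\xi\ne0$, for otherwise
$\beta_*.\Theta=\Theta$, contrary to (\ref{scaling}). This gives (b). Case (iii) is excluded by Proposition
\ref{six}, and case (iv) gives (c) by Proposition \ref{five}.

Now let $D=4+r$ with $r\ge1$, so that $\Theta\in W^{(r)}$. The element $\beta_r$ is admissible and
$|\beta_r|^2=2+\frac4r\le6$, so only cases (iii) and (iv) can occur. In case (iii) we must have $r=1$, and
$\beta_1$ is optimal for $\Theta$ itself. Thus $\Theta$ is semistable for $E_6(\CC)$, and $\hg_0$ is a real form
of $\sog(6,\CC)$ by Proposition \ref{semistable}. It remains to exclude case (iv).

Suppose that $r=3$. Then $\beta_3$ is optimal for $\Theta$ itself, and $\Theta=\theta\in S^2\RR^5$ is
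nondegenerate by Lemma \ref{dim7}. Move the vacuum to the origin, and let $x_i$ be the eigenvalues of $\theta$ and
$T$ their sum. By (\ref{Q}), the critical point equations are $x_i(2x_i-T)=\frac15Q(\theta)>0$. This quadratic
equation has roots $x_+>0>x_-$ with $x_++x_-=T/2$. If they occur $p$ and $q$ times among the $x_i$, then
$(p-2)x_++(q-2)x_-=0$. This is impossible for $p+q=5$.

Suppose that $r\le2$. Conjugate $\Theta$ to the form $(\theta,\xi)$ of case (iv), and let $\mu_i'$ be the
corresponding conjugates of $\mu_1,\dots,\mu_r$. By (\ref{reduction}), the $\mu'_i$ commute with some Levi
subalgebra of $\hg$. After conjugating them by the gauge group, which fixes $\Theta$, they commute with
$\sog(\theta)$. They then lie in its centralizer $\glg(3,\RR)$, and by using $\SL(3,\RR)$ we may assume that they
lie in $\ag$. So they are weights of $R$ which commute with $\slg(5,\RR)$ and satisfy
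$\mu_i'.\theta=\half\theta$. The only such weights are $\mu_1,\mu_2,\mu_3$, and after a permutation of the last
three coordinates $\mu'_i=\mu_i$.

The equation $\Theta(v_{\mu_1})=0$ now says that $\xi$ has weight $-2e_6$. As $(-2e_6,\mu_1)=-\half$, we get
$\xi=0$, and hence $\beta_3.\Theta=\Theta$. The element
$$
H=\beta_3-\frac{5r}{3r+6}\,\beta_r
$$
is orthogonal to $\mu_1,\dots,\mu_r$, so it lies in $\ggo^{(r)}$. It satisfies
$H.\Theta=\frac{6-2r}{3r+6}\,\Theta$. Conjugating back, we see that the original gauging is scaled nontrivially by
an element of $\ggo^{(r)}$. As in (\ref{scaling}), every critical value of $V_D$ is zero, a contradiction.
\end{proof}

\begin{example}\label{sharp}
Let $\theta=\diag(x_1,\dots,x_5)$, with trace $T$. This gauging lies in $W^{(r)}$ for every $r\le3$. By
(\ref{Q}), at the origin
$$
\frac{\nabla V}{V}=\frac4{Q(\theta)}\sum_ix_i(2x_i-T)\,e_i .
$$
For $\theta=\diag(1,1,-1,-1,0)$ this is $e_1+e_2+e_3+e_4$, of squared length $2$. By (\ref{grad}), equality holds
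in (\ref{bound}) for $4\le D\le7$. The gauge algebra has Levi factor $\sog(2,2)$, so the constant in Theorem
\ref{main1} cannot be improved.

For $\theta=\diag(x,x,x,-1,-1)$ with $x\to0^+$, we have $Q(\theta)=12x-3x^2>0$ and
$|\nabla V|^2/V^2\to\frac43<2$. So the $\SO(3,2)$ gauging in seven dimensions and its reductions all violate
(\ref{bound}), although they have no de Sitter vacuum.
\end{example}

\begin{remark}
Theorem \ref{main2} gives necessary conditions only. The theories in its list which come from reduction on a
sphere, such as the compact $\SO(6)$ gauging, are further excluded by \cite{MN}. If (b) and (c) could be excluded
altogether, then every de Sitter vacuum in dimension $4\le D\le7$ would have a simple gauge algebra, as all the
known ones do. We do not know whether this is so.
\end{remark}

\end{document}
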